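\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\dd}{{\rm d}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\begin{center}
{\Large\bf An elementary proof for the universal integrals\\[4pt]
of superintegrable systems on $N$-dimensional\\[6pt]
spaces of constant curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
\noindent
Ballesteros and Herranz found an infinite family of $N$-dimensional Hamiltonians that
share $(2N-3)$ functionally independent integrals, arranged in two commuting chains. We
give a short, self-contained proof of their theorem that needs no Lie algebra or coalgebra.
Conservation follows from one cancellation in Hamilton's equations. Involution is a special
case of conservation, because each integral is itself a Hamiltonian of the family.
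Independence is read from a triangular Jacobian, obtained by keeping the highest powers of
the first coordinate and the last momentum. The argument covers every $N\ge 2$ and all real
values of the centrifugal parameters, and it determines when the Hamiltonian is independent
of the integrals.
\end{abstract}

\section{Introduction}

A Hamiltonian with $N$ degrees of freedom is {\it quasi-maximally superintegrable} (QMS)
when it Poisson-commutes with $(2N-3)$ functionally independent functions, among which
there are two sets of $(N-1)$ functions in involution (a single set if $N=2$). This is one
integral short of maximal superintegrability. Ballesteros and Herranz~\cite{BH} showed that
every smooth function of $\bq^2$, $\bp^2+\sum_i b_i/q_i^2$ and $\bq\cdot\bp$ is QMS, and
that the integrals are the same for all such functions. The family includes the
Smorodinsky--Winternitz and generalized Kepler--Coulomb systems on the Euclidean, spherical
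and hyperbolic spaces.

The proof in~\cite{BH} rests on the coalgebra method of~\cite{BR,BHMR}, which is reviewed
in~\cite{review} and remains the standard approach (see, for instance,~\cite{JMZ}). One
checks that certain functions realize the $sl(2,\mathbb R)$ Poisson brackets, takes the
Casimir of this algebra, and transports it with the left and right iterates of a
coassociative Poisson coproduct. This gives conservation and involution.

Functional independence needs a separate argument. It is clear within one chain, where each
integral brings in a new degree of freedom, but that reasoning does not apply to the union
of the two chains. Independence of the union is stated without details in~\cite{BH},
\cite[\S 2.2]{review} and~\cite[\S 2]{LMZ}. For $b_i=0$, Post and
Riglioni~\cite[Theorem~1]{PR} derive it from the independence of all the angular momenta
$l_{ij}$. That premise is available only for $N\le 3$, since
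$l_{12}l_{34}-l_{13}l_{24}+l_{14}l_{23}=0$.

Our purpose is to prove the whole theorem, independence included, with nothing more than
the chain rule, Lagrange's identity and the determinant of a triangular matrix. The
commutation relations of $sl(2,\mathbb R)$, its Casimir property and the coproduct are all
replaced by a single computation, which is used twice. Independence is then settled for
both chains and for the Hamiltonian at once.

Several ingredients have earlier sources. The two-index quantities $I_{ij}$ used below are
Ermakov invariants, and we prove their conservation by the classical argument for such
invariants~\cite{Ermakov,RayReid}; their relation to the $sl(2,\mathbb R)$ Casimir is
described in~\cite{BCHLS}. The closest precedent for our first step is the remark of Latini,
Marquette and Zhang~\cite[\S 2]{LMZ} that, for natural Euclidean Hamiltonians, the
conservation of $I_{ij}$ can be checked directly. Passing to leading terms is a standard way
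of proving independence, used for the related Gaudin and bending Hamiltonians
in~\cite{CFR}, and the first and last indices are also singled out in Iliev's generators
for the quantum symmetry algebra~\cite{Iliev}. What we add is the arrangement of the proof
and the grading that makes the Jacobian triangular, which we have not found elsewhere. No
result of these works is assumed.

Section 2 contains the theorem and its proof. In Section 3 we check the independence
condition for the systems on spaces of constant curvature, and close with a remark on the
number of universal integrals.

\section{The family of QMS systems and its integrals}

Let $N\ge2$, let $b_1,\dots,b_N$ be real numbers, and let $(\bq,\bp)$ be canonical
variables on the phase space $M=\{q_1\cdots q_N\ne0\}\subset\mathbb R^{2N}$. We abbreviate
\[
J_-=\sum_{i=1}^N q_i^2,\qquad
J_+=\sum_{i=1}^N\Big(p_i^2+\frac{b_i}{q_i^2}\Big),\qquad
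J_3=\sum_{i=1}^N q_ip_i ,
\]
\[
l_{ij}=q_ip_j-q_jp_i,\qquad
I_{ij}=l_{ij}^2+b_i\,\frac{q_j^2}{q_i^2}+b_j\,\frac{q_i^2}{q_j^2}.
\]
For a set of indices $S\subset\{1,\dots,N\}$ we put
\begin{equation}
C_S=\sum_{\substack{i,j\in S\\ i<j}}I_{ij}+\sum_{i\in S}b_i
=\Big(\sum_{i\in S}q_i^2\Big)\sum_{i\in S}\Big(p_i^2+\frac{b_i}{q_i^2}\Big)
-\Big(\sum_{i\in S}q_ip_i\Big)^2 .
\label{lagrange}
\end{equation}
The second equality is Lagrange's identity: on expanding the right-hand side, each index
$i$ contributes $b_i$ and each pair $i<j$ contributes $I_{ij}$. The universal integrals
of~\cite{BH} are
\begin{equation}
C^{(m)}=C_{\{1,\dots,m\}},\qquad C_{(m)}=C_{\{N-m+1,\dots,N\}},\qquad m=2,\dots,N .
\label{integrals}
\end{equation}
There are $(2N-3)$ of them, because $C^{(N)}=C_{(N)}=J_-J_+-J_3^2$. As $J_->0$ on $M$, this
last relation can be solved for $J_+$. Hence any Hamiltonian
\begin{equation}
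H=\cH(J_-,J_+,J_3)
\label{ham}
\end{equation}
can also be written as
\begin{equation}
H=h\big(J_-,J_3,C^{(N)}\big),\qquad h(x,y,c)=\cH\Big(x,\frac{c+y^2}{x},y\Big).
\label{smallh}
\end{equation}

\medskip
\noindent
{\bf Theorem 1} (Ballesteros--Herranz~\cite{BH}){\bf .}
{\it For every smooth function $\cH$ the Hamiltonian \eqref{ham} is QMS. More precisely:
\begin{enumerate}
\item[(i)] The $(2N-3)$ functions \eqref{integrals} Poisson-commute with $H$.
\item[(ii)] Each of the sets $\{H,C^{(2)},\dots,C^{(N)}\}$ and
$\{H,C_{(2)},\dots,C_{(N)}\}$ is in involution.
\item[(iii)] The $(2N-3)$ functions \eqref{integrals} have linearly independent
differentials on a dense open set $\Omega\subset M$ of full measure, which does not depend
on $\cH$. At a point of $\Omega$, these differentials together with $\dd H$ are linearly
independent if and only if $(h_x,h_y)\ne(0,0)$ there.
\end{enumerate}}

Three comments on the statement may be useful.

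\begin{itemize}
\item The function $\cH$ need only be defined on an open subset of $\mathbb R^3$, as
happens for the Kepler--Coulomb potential. If some $b_i$ vanishes, (i) and (ii) extend by
continuity to the points with $q_i=0$ where $H$ is smooth.

\item The condition in (iii) is the pointwise form of the assumption made in~\cite{BH} that
$H$ is not a function of $C^{(N)}$. Indeed, let $\cH$ be defined for all $J_->0$. The maps
$(\bq,\bp)\mapsto(\lambda\bq,\lambda^{-1}\bp+s\bq)$, with $\lambda>0$ and $s\in\mathbb R$,
preserve every $I_{ij}$ and move $(J_-,J_3)$ over the whole half-plane $x>0$. So
$h_x=h_y=0$ throughout $M$ exactly when $H$ is a function of $C^{(N)}$. In every other case
$H$ and the integrals are $(2N-2)$ independent functions on a nonempty open set.

\item For a general smooth $\cH$ this open set need not be dense, since $H$ may agree with
$C^{(N)}$ on part of $M$. It is dense for the systems of Section 3.
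\end{itemize}

\noindent
{\bf Proof.}
{\it (i) Conservation.} Let $\alpha,\beta,\gamma$ be the three partial derivatives of $\cH$,
evaluated at $(J_-,J_+,J_3)$. Hamilton's equations are
\[
\dot q_i=\gamma q_i+2\beta p_i,\qquad
\dot p_i=-2\alpha q_i-\gamma p_i+2\beta\,\frac{b_i}{q_i^3},
\]
with the same $\alpha,\beta,\gamma$ for all $i$. Fix $i<j$ and set $u=q_j/q_i$ and
$V(u)=b_iu^2+b_ju^{-2}$, so that $I_{ij}=l_{ij}^2+V(u)$. The terms in $\alpha$ and $\gamma$
cancel from the derivatives of $u$ and $l_{ij}$, leaving
\[
\dot u=\frac{2\beta}{q_i^2}\,l_{ij},\qquad
\dot l_{ij}=2\beta\Big(b_j\frac{q_i}{q_j^3}-b_i\frac{q_j}{q_i^3}\Big)
=-\frac{\beta}{q_i^2}\,V'(u).
\]
Therefore $\dot I_{ij}=2l_{ij}\dot l_{ij}+V'(u)\dot u=0$. Thus $H$ commutes with every
$I_{ij}$, and so with every $C_S$.

\medskip
\noindent
{\it (ii) Involution.} By \eqref{lagrange}, $C_S$ is itself a Hamiltonian of the form
\eqref{ham} in the variables $(q_i,p_i)_{i\in S}$. Applying (i) to it gives
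$\{C_S,C_T\}=0$ for all $T\subset S$. The index sets in each chain of \eqref{integrals} are
nested, and (ii) follows.

\medskip
\noindent
{\it (iii) Independence.} We show that the integrals, together with $J_-$ and $J_3$, are
$(2N-1)$ independent functions. All of them are Laurent polynomials. Give degree $1$ to
$q_1$ and $p_N$, and degree $0$ to the other variables. Then
\[
I_{1N}=q_1^2p_N^2+\cdots,\qquad
I_{1j}=q_1^2\Big(p_j^2+\frac{b_j}{q_j^2}\Big)+\cdots,\qquad
I_{jN}=p_N^2q_j^2+\cdots\qquad(1<j<N),
\]
where the dots are terms of lower degree, and the remaining $I_{ij}$ have degree $0$. This
gives the following leading parts. Each of the last two lines stands for the rows
$m=2,\dots,N-1$, taken in this order.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{function }f_a&\text{leading part }\bar f_a&\text{variable }z_a&
\partial\bar f_a/\partial z_a\\ \hline
J_-&q_1^2&q_1&2q_1\\
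C^{(N)}&q_1^2\,p_N^2&p_N&2q_1^2\,p_N\\
J_3&q_1p_1+q_Np_N&p_1&q_1\\
C_{(m)}&p_N^2\sum_{j=N-m+1}^{N-1}q_j^2&q_{N-m+1}&2p_N^2\,q_{N-m+1}\\
C^{(m)}&q_1^2\sum_{j=2}^{m}\big(p_j^2+b_j/q_j^2\big)&p_m&2q_1^2\,p_m
\end{array}
\]
No leading part contains the variable of a later row. Hence the matrix
$(\partial\bar f_a/\partial z_k)$ is triangular, and its determinant is the product of the
last column,
\begin{equation}
4^{N-1}\,q_1^{2N}\,p_N^{2N-3}\prod_{j=2}^{N-1}q_jp_j .
\label{top}
\end{equation}
Now $\partial f_a/\partial z_k$ has no terms of degree above $\deg f_a-\deg z_k$, and its
part of that degree is $\partial\bar f_a/\partial z_k$. Every product in a determinant uses
each row and each column once, so \eqref{top} is the part of highest degree of
$D=\det(\partial f_a/\partial z_k)$. Thus $D$ is a nonzero Laurent polynomial, whatever the
$b_i$. The set $\Omega=\{D\ne0\}$ is therefore open, dense and of full measure in $M$, and
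the $(2N-1)$ differentials $\dd f_a$ are independent on it.

Finally, \eqref{smallh} gives $\dd H=h_x\,\dd J_-+h_y\,\dd J_3+h_c\,\dd C^{(N)}$. At a point
of $\Omega$, this lies in the span of the differentials of the integrals if and only if
$h_x=h_y=0$. \hfill$\square$

\section{QMS systems on the spaces of constant curvature}

Theorem 1 reduces the independence of $H$ from its integrals to the computation of one
derivative. We carry it out for the systems of~\cite{BH}, writing $\mu$ for the mass and
${\cal F},{\cal G},{\cal M}$ for smooth functions.

\medskip
\noindent
$\bullet$ {\it Central potentials with centrifugal terms.} In Poincar\'e and Beltrami
coordinates with curvature parameter $\kappa$, on the region $1+\kappa J_->0$, the
Hamiltonians are
\[
H^{\rm P}=\frac{(1+\kappa J_-)^2J_+}{2\mu}+{\cal F}(J_-),\qquad
H^{\rm B}=\frac{(1+\kappa J_-)(J_++\kappa J_3^2)}{2\mu}+{\cal F}(J_-).
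\]
They describe the sphere, the Euclidean space and the hyperbolic space for $\kappa>0$,
$\kappa=0$ and $\kappa<0$, respectively. In both coordinate systems
\[
h_y=\frac{(1+\kappa x)^2}{\mu x}\,y .
\]
So $H$ and the $(2N-3)$ integrals are independent at every point of $\Omega$ in the domain
of $H$ where $\bq\cdot\bp\ne0$. This covers the flat and curved Evans,
Smorodinsky--Winternitz, Garnier-type and generalized Kepler--Coulomb systems.

\medskip
\noindent
$\bullet$ {\it Position-dependent mass.} For $H=J_+/(2{\cal M}(J_-))+{\cal F}(J_-)$ we find
$h_y=y/(x{\cal M}(x))$, and the same conclusion holds.

\medskip
\noindent
$\bullet$ {\it Electromagnetic Hamiltonians.} For
$H=J_+/(2\mu)-(e/\mu)J_3\,{\cal G}(J_-)+e{\cal F}(J_-)$ we find
$\mu h_y=y/x-e\,{\cal G}(x)$. Independence holds on $\Omega$ away from the hypersurface
$J_3=eJ_-\,{\cal G}(J_-)$.

\medskip
The proof also shows that the family has no further universal integral. The functions
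$J_-$, $J_3$ and $C^{(N)}$ are Hamiltonians of the form \eqref{ham}, and their Hamiltonian
vector fields are independent on $\Omega$. If a function commutes with all three, its
differential lies in the annihilator of these fields. This space has dimension $(2N-3)$, so
by (i) and (iii) it is spanned by the differentials of \eqref{integrals}. Hence, locally on
$\Omega$, every integral common to the whole family is a function of the $C^{(m)}$ and
$C_{(m)}$. In particular, the extra integral of a maximally superintegrable member cannot be
shared by all the others.

\end{document}
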